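\documentclass[english, 11pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm, amssymb, mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand\R{\mathbb R}
\newcommand\Pro{\mathbb P}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A short proof of the asymptotics of the Kantorovich potential]{A short proof of the asymptotics of the Kantorovich potential for Coulomb and Riesz costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lelotte's theorem on the behavior at infinity of the Kantorovich potential in multimarginal optimal transport with Coulomb and Riesz costs. It uses only the optimality condition of the dual problem and the triangle inequality.
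\end{abstract}

\maketitle

\section{Introduction}

Fix integers $d \geq 1$ and $N \geq 2$, an exponent $s > 0$ and a density $\rho \in L^1(\R^d, \R_+)$ of mass $N$. This note is about the multimarginal transport problem
\begin{equation}\label{SCE}\tag{\sffamily SCE}
F_{\rm SCE}(\rho) := \min_{\Pro} \int_{(\R^d)^N} c \; {\rm d}\Pro, \qquad c(r_1, \dots, r_N) := \sum_{i < j} \frac{1}{|r_i - r_j|^s},
\end{equation}
in which $\Pro$ ranges over the probability measures on $(\R^d)^N$ whose $N$ marginals all equal $\rho/N$. The function $c$ is the \emph{Riesz cost}. For $d = 3$ and $s = 1$ it is the Coulomb energy of $N$ electrons, and $F_{\rm SCE}$ is then the \emph{Strictly-Correlated Electrons} functional of Density-Functional Theory, surveyed in \cite{FGG}.

A \emph{Kantorovich potential} for $\rho$ is a continuous, $\rho$-integrable function $u : \R^d \to \R$ such that
\begin{equation}\label{KD}\tag{\sffamily KD}
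\sum_{i=1}^N u(r_i) \leq c(r_1, \dots, r_N) \ \text{ on } (\R^d)^N, \qquad \int_{\R^d} u \rho = F_{\rm SCE}(\rho).
\end{equation}
For every $\rho$ as above, the minimum in \eqref{SCE} is finite and attained, and a Kantorovich potential exists \cite{BCD, CDS}. The Kantorovich potentials are thus exactly the maximisers of the dual problem. These existence facts, which are needed to pose the question, are the only results that we take from the literature.

An electron far from the system should feel the others as a single charge $N-1$. For this reason it was predicted in the Coulomb case \cite{SGS, FGG} that, for some constant $C_u$,
\begin{equation}\label{asymp}
\boxed{u(r) = \frac{N-1}{|r|^s} + C_u + o\Big(\frac{1}{|r|^s}\Big) \quad \text{as } |r| \to \infty.}
\end{equation}
Lelotte obtained the upper bound for the Coulomb cost in \cite{LelCharge}, and then settled the conjecture for all $s$, $d$ and $N$ in \cite[Thm.~1]{Lel}: if $\rho \in L^1(\Omega, \R_+)$ is positive almost everywhere on an unbounded connected open set $\Omega$, then \eqref{asymp} holds for $r \in \Omega$, with $C_u < 0$. Di Marino and Lelotte \cite{DL} have since used this result to show that optimisers of the Lieb--Oxford inequality at fixed particle number have compact support.

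We prove Lelotte's theorem in the following form.

\begin{theorem}[Asymptotics of the Kantorovich potential]\label{thm:main}
Assume that $\supp \rho$ is unbounded, and let $u$ be any Kantorovich potential for $\rho$. Then $C_u := \limsup_{|r| \to \infty} u(r)$ is finite and negative, and there is $R > 0$ such that
\begin{equation}\label{eq:main}
\frac{N-1}{(|r| + R)^s} \leq u(r) - C_u \leq \frac{N-1}{(|r| - R)^s}
\end{equation}
for all $r \in \supp \rho$ with $|r| > R$. In particular, \eqref{asymp} holds for $r \in \supp \rho$, with a remainder $O(|r|^{-s-1})$.
\end{theorem}

The hypotheses of \cite[Thm.~1]{Lel} imply $\Omega \subset \supp \rho$, so that theorem is contained in Theorem~\ref{thm:main}. The small gain in generality and precision could also be extracted from \cite{Lel, DL}. Our contribution is the proof.

The argument of \cite{Lel} has three stages. The first is a dissociation theorem: in an optimal plan, two particles cannot go to infinity together. It is proved by compactness and contradiction, from the $c$-cyclical monotonicity of optimal plans and a uniform lower bound on the distance between particles. In the second stage, a uniqueness theorem from \cite{LelCharge} is used to replace $u$ by a $c$-conjugate potential, whose limit at infinity is then identified. In the third, the two halves of \eqref{asymp} are deduced from dissociation, the upper one through another compactness argument.

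Here we estimate $u$ \emph{before} knowing how many particles stay behind when one of them leaves. Calling this unknown number $m$, we bound $u - C_u$ at the outermost particle from both sides. To leading order the upper bound is $m|r|^{-s}$, while the lower bound is $m|r|^{-s}$ plus $(2|r|)^{-s}$ for each of the remaining $N-1-m$ particles. This forces $m = N-1$, and for that value the two bounds are \eqref{eq:main}. One estimate therefore gives both dissociation and the asymptotics. The proof makes no use of cyclical monotonicity, uniform separation, truncation of the cost, $c$-conjugacy or uniqueness, and it extracts no convergent subsequence.

\begin{remark}
Several ingredients have precedents. Inequality \eqref{eq:lower} below appears in \cite{Lel} for $c$-conjugate potentials. The upper bound there also comes from testing the dual constraint on an escaping sequence, and the dissociation proof there also ends by comparing terms of order $|r|^{-s}$ with the help of the triangle inequality. Bounding the repulsion felt by the outermost particle through $|r_N - r_j| \leq 2|r_N|$ is a classical device from the work of Ruskai \cite{Ruskai} and Sigal \cite{Sigal} on negative ions; see also \cite{Nam}.
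\end{remark}

The two-sided estimate is established in Section~\ref{sec:diss}, and Theorem~\ref{thm:main} is read off from it in Section~\ref{sec:proof}.

\section{Two-sided bounds and dissociation at infinity}\label{sec:diss}

Let $u$ be a Kantorovich potential for $\rho$, and consider the set of configurations on which the constraint is saturated,
\[
\Sigma := \Big\{ (r_1, \dots, r_N) \in (\R^d)^N : \sum_{i=1}^N u(r_i) = c(r_1, \dots, r_N) \Big\}.
\]
We call the points $r_i$ the \emph{particles} of the configuration. On $\Sigma$ they are pairwise distinct, because $u$ is finite. If $\Pro$ minimises \eqref{SCE}, then by \eqref{KD} the function $c - \sum_i u(r_i)$ is non-negative and has zero integral against $\Pro$. Hence
\begin{equation}\label{eq:full}
\Pro(\Sigma) = 1.
\end{equation}
Write $B_R$ for the closed ball of radius $R$ centred at the origin. The following result, due to Lelotte \cite[Secs.~2 and~4]{Lel}, will come out of our estimate.

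\begin{theorem}[Dissociation at infinity]\label{thm:diss}
There is $R > 0$ such that every configuration in $\Sigma$ has at most one particle outside $B_R$. In particular, $\Pro(|r_1| > R,\, |r_2| > R) = 0$ for every minimiser $\Pro$ of \eqref{SCE}.
\end{theorem}

Let $m \in \{0, \dots, N\}$ be the largest integer for which some ball $B_R$ contains at least $m$ particles of every configuration in $\Sigma$, and fix such an $R > 0$. As $\Sigma$ is invariant under permutations, we may from now on label the particles so that $|r_1| \leq \dots \leq |r_N|$. Thus $r_1, \dots, r_m \in B_R$ throughout $\Sigma$.

\begin{lemma}\label{lem:bounds}
Suppose that $m \leq N-1$. Then $C_u := \limsup_{|r| \to \infty} u(r)$ is finite, and every configuration in $\Sigma$ with $t := |r_N| > R$ satisfies
\begin{equation}\label{eq:bounds}
\frac{m}{(t+R)^s} + \frac{N-1-m}{(2t)^s} \;\leq\; u(r_N) - C_u \;\leq\; \frac{m}{(t-R)^s}.
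\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:bounds}]
Take a configuration in $\Sigma$ and move its $i$-th particle to an unoccupied point $r$. The constraint in \eqref{KD} is an equality before the move and still holds after it. Subtracting, we find
\begin{equation}\label{eq:move}
u(r) + \sum_{j \neq i} \frac{1}{|r_i - r_j|^s} \leq u(r_i) + \sum_{j \neq i} \frac{1}{|r - r_j|^s}.
\end{equation}
We use this inequality twice, sending to infinity first the point $r$ and then the configuration.

Taking the upper limit in \eqref{eq:move} as $|r| \to \infty$ gives
\begin{equation}\label{eq:lower}
C_u + \sum_{j \neq i} \frac{1}{|r_i - r_j|^s} \leq u(r_i) \qquad \text{on } \Sigma, \text{ for } i = 1, \dots, N.
\end{equation}
In particular $C_u < +\infty$.

Next, fix $r$ with $|r| > R$ and let $L > |r|$. By the maximality of $m$, some configuration in $\Sigma$ has $r_{m+1}, \dots, r_N$ outside $B_L$. Its other particles lie in $B_R$. For this configuration, \eqref{eq:move} with $i = N$ yields, after dropping the sum on the left,
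\[
u(r) \leq \sup_{|r'| > L} u(r') + \frac{m}{(|r| - R)^s} + \frac{N-1-m}{(L - |r|)^s}.
\]
Letting $L \to \infty$, we get
\begin{equation}\label{eq:upper}
u(r) \leq C_u + \frac{m}{(|r| - R)^s} \qquad \text{whenever } |r| > R.
\end{equation}
In particular $C_u > -\infty$.

The right half of \eqref{eq:bounds} is \eqref{eq:upper} at $r = r_N$. The left half follows from \eqref{eq:lower} with $i = N$, since $|r_N - r_j| \leq t + R$ for $j \leq m$ and $|r_N - r_j| \leq 2t$ for $m < j < N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diss}]
In view of \eqref{eq:full}, we only have to show that $m \geq N-1$. If $m \neq N$, then $t = |r_N|$ is unbounded on $\Sigma$ and Lemma~\ref{lem:bounds} applies. Multiplying \eqref{eq:bounds} by $t^s$ and letting $t \to \infty$ gives
\[
m + 2^{-s}(N-1-m) \leq m,
\]
that is, $m \geq N-1$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

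\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S \subset \R^d$ be the set of all particles of all configurations in $\Sigma$. An open ball that meets $\supp \rho$ has positive measure for the marginals of a minimiser $\Pro$, so it meets $S$ by \eqref{eq:full}. Hence $\supp \rho \subset \overline{S}$. In particular $S$ is unbounded, which excludes $m = N$. By Theorem~\ref{thm:diss}, $m = N-1$.

A point of $S \setminus B_R$ is therefore the outermost particle of a configuration in $\Sigma$, and at such a point \eqref{eq:bounds} is exactly \eqref{eq:main}. By the continuity of $u$, the bounds \eqref{eq:main} extend to $\overline{S} \setminus B_R$, which contains $(\supp \rho) \setminus B_R$.

It remains to find the sign of $C_u$. Summing \eqref{eq:lower} over $i$, for any configuration in $\Sigma$, we obtain
\[
N C_u + 2\, c(r_1, \dots, r_N) \leq \sum_{i=1}^N u(r_i) = c(r_1, \dots, r_N).
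\]
Thus $C_u \leq - c(r_1, \dots, r_N)/N < 0$.
\end{proof}

\begin{remark}
The exact form of the interaction plays little role. Replace $t^{-s}$ by a continuous non-increasing function $w : (0, \infty) \to (0, \infty)$, with $w(0) := w(0^+)$, such that $w(t) \to 0$ and
\[
w(t-R) - w(t+R) = o\big(w(2t)\big) \quad \text{as } t \to \infty, \text{ for each } R > 0.
\]
For any Kantorovich potential of the resulting problem, the analogue of \eqref{eq:bounds} gives $(N-1-m)\, w(2t) \leq m\,\big(w(t-R) - w(t+R)\big)$, which again forces $m \geq N-1$. Both theorems follow as before, the bounds in \eqref{eq:main} becoming $(N-1)\, w(|r| \pm R)$.
\end{remark}

\end{document}
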